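\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Backward uniqueness with bounded density]
{A transported Carleman principle for backward uniqueness of viscous flows with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
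\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We prove backward uniqueness for the barotropic compressible Navier--Stokes equations in Hoff's class, where the density is merely bounded and the velocity need not be Lipschitz. In dimensions two and three, and for every locally Lipschitz pressure law, two such solutions with the same density and momentum at one time coincide at all earlier times. Vacuum is allowed on the torus. Away from vacuum the result also holds on the whole space and comes with a conditional stability estimate. The difficulty is that the difference of the pressure forces is controlled only in $H^{-2}$, while the viscous form is not Lipschitz along the flow. We prove a Carleman estimate for the material parabolic operator that accepts forces in $H^{-2}$ and exponentially integrable velocity gradients, and we close it with a Lagrangian estimate based on the effective viscous flux. The same proof gives backward uniqueness for inhomogeneous incompressible fluids with arbitrary bounded density.
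\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Lipschitz threshold and the backward obstruction}
A viscous fluid of variable density is described by a parabolic equation for the velocity $u$ and a transport equation for the density $\rho$. Let $\Omega$ be $\T^d$ or $\R^d$, with $d\in\{2,3\}$, and put
\[
 L=\mu\Delta+(\nu-\mu)\nabla\diver,\qquad \mu>0,\quad \nu>0.
\]
We consider the barotropic compressible system
\begin{equation}\label{eq:CNS}
 \partial_t\rho+\diver(\rho u)=0,\qquad
 \partial_t(\rho u)+\diver(\rho u\otimes u)-Lu+\nabla P(\rho)=0,
\end{equation}
and its incompressible counterpart
\begin{equation}\label{eq:INS}
 \partial_t\rho+\diver(\rho u)=0,\qquad
 \partial_t(\rho u)+\diver(\rho u\otimes u)-Lu+\nabla\pi=0,\qquad \diver u=0.
\end{equation}
Neither system smooths the density, and both have an existence theory for densities that are only bounded and measurable. The backward uniqueness problem asks whether the state of such a flow at one time determines its past.

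For two solutions of \eqref{eq:CNS}, write $w=u_1-u_2$ and $\dot u_i=\partial_tu_i+u_i\cdot\nabla u_i$. Then
\begin{equation}\label{eq:difference}
 \rho_1(\partial_t+u_1\cdot\nabla)w-Lw
 =-\nabla\bigl(P(\rho_1)-P(\rho_2)\bigr)-(\rho_1-\rho_2)\dot u_2-\rho_1w\cdot\nabla u_2 .
\end{equation}
The classical theorems apply when the right-hand side is bounded in $L^2$ by $\norm w{H^1}$ and the principal part is Lipschitz in time. Both requirements fail here. A small displacement of a bounded density is quantitatively small only in a negative norm, so the pressure force must be measured in $H^{-2}$. For nonlinear $P$, even this is not a consequence of an $H^{-1}$ bound for $\rho_1-\rho_2$. Moreover, the time derivative of the viscous form along the flow involves $\nabla u_1$, which contains a singular integral of the bounded function $P(\rho_1)$. The three regimes are as follows:
\[
\begin{array}{c|c|c}
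 \text{density} & \text{velocity gradient} & \text{backward mechanism}\\
\hline
 \text{constant} & \text{bounded} & \text{logarithmic convexity}\\
 \text{bounded, incompressible} & L^2_tL^\infty_x & \text{solenoidal material multiplier}\\
 \text{bounded, compressible} & \text{exponentially integrable} & \text{logarithmically convexified weight}
\end{array}
\]

Backward uniqueness for parabolic equations goes back to \cite{LionsMalgrange,AgmonNirenberg}. For homogeneous Navier--Stokes flows and related equations, see \cite{BardosTartar,Ghidaglia,ESS,Kukavica}. The property can fail if the coefficients are only H\"older continuous in time \cite{Miller,Mandache}. For coefficients with two bounded space derivatives, it survives under an Osgood condition in time \cite{DelSantoPrizzi}, with conditional stability in the log-Lipschitz case \cite{DelSantoPrizziStab}. For compressible flow, backward uniqueness of the one-dimensional linearized equations was proved in \cite{Renardy}.

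Compressible flows with discontinuous density were constructed in \cite{Hoff95,Desjardins,DanchinMuchaRipped}, and their particle paths were studied in \cite{HoffSantos}. Forward uniqueness is already delicate in this class. It is treated in \cite{Hoff06,DanchinMuchaRipped} and, for two-dimensional flows with bounded density, in the recent paper \cite{PescatoreViolini}. For the forward theory of \eqref{eq:INS} with bounded density, see \cite{PaicuZhangZhang,DanchinMuchaVacuum,HSWZ,Skondric}. We know of no earlier backward uniqueness theorem for either system at this regularity.

The proof rests on one balance. Under a Carleman weight $e^\psi$ with $\psi'\simeq\lambda\gg1$, a force in $H^{-2}$ costs a factor $\lambda^{1/2}$. The rough forces in \eqref{eq:difference} are controlled by time integrals of $w$, and integration against the same weight returns a factor $\lambda^{-1/2}$. The unbounded velocity gradient requires the convexity
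\begin{equation}\label{eq:intro-weight}
 \psi''\gtrsim\psi'\log\psi' ,
\end{equation}
and this convexity supplies the small factor $(\log\lambda)^{-1/2}$ that closes the estimate.

\subsection{Admissible flows}
The pressure law $P:[0,\infty)\to\R$ is any locally Lipschitz function. It need not be monotone. The momentum equation in \eqref{eq:INS} is tested against divergence-free fields. When $\Omega=\R^d$, we fix a far-field density $\bar\rho>0$.

\begin{definition}[Admissible flow]\label{def:admissible}
A distributional solution $(\rho,u)$ of \eqref{eq:CNS} or \eqref{eq:INS} on $(0,T)\times\Omega$ is admissible if the following hold on $J=(t_*,T)$ for each $t_*\in(0,T)$:
\begin{enumerate}[label=\textup{(A\arabic*)}]
 \item $0\le\rho\in L^\infty(J\times\Omega)$;
 \item $u\in L^\infty(J;H^1)$, $\sqrt\rho\,\dot u\in L^\infty(J;L^2)$, and $\dot u\in L^2(J;H^1)$;
 \item if $\Omega=\T^d$, the total mass is positive; if $\Omega=\R^d$, then $\rho$ is bounded away from zero on $J\times\Omega$ and $\rho-\bar\rho\in L^\infty(J;L^2)$.
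\end{enumerate}
\end{definition}

These are Hoff's bounds for positive times. They involve no smallness and no regularity of the density. By Section~\ref{sec:functional}, an admissible flow has well-defined values at every $t\in(0,T]$.

\begin{theorem}[Backward uniqueness and stability]\label{thm:main}
Let $(\rho_1,u_1)$ and $(\rho_2,u_2)$ be admissible flows of the same system, \eqref{eq:CNS} or \eqref{eq:INS}. If
\[
 \rho_1(T)=\rho_2(T),\qquad (\rho_1u_1)(T)=(\rho_2u_2)(T),
\]
then $(\rho_1,u_1)=(\rho_2,u_2)$ on $(0,T]\times\Omega$.

For arbitrary final states, set
\begin{equation}\label{eq:epsilon}
 \varepsilon:=\norm{(\rho_1-\rho_2)(T)}{L^2}+\norm{(u_1-u_2)(T)}{L^2}.
\end{equation}
Let $0<t_*<t_1<T$, and suppose that both densities are bounded away from zero on $(t_*,T)$. If $0<\varepsilon<1$, then
\begin{equation}\label{eq:stability}
 \sup_{t_1\le t\le T}\Bigl(\norm{(\rho_1-\rho_2)(t)}{H^{-1}}+\norm{(u_1-u_2)(t)}{L^2}\Bigr)
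 \le C\exp\bigl(-|\log\varepsilon|^\gamma\bigr).
\end{equation}
The constants $C$ and $\gamma>0$ depend only on the system, on $t_*,t_1,T$, and on the assumed bounds on $(t_*,T)$.
\end{theorem}

\subsection{Three consequences}
The first two consequences concern solutions whose existence is known, and they require no further hypothesis.

\begin{theorem}[Discontinuous compressible flows]\label{thm:hoff}
Consider two of the global small-energy solutions of \eqref{eq:CNS} on $\R^d$ constructed in \cite{Hoff95}, with the same far-field density. If their initial data differ, then their states differ at every positive time. They also satisfy \eqref{eq:stability}.
\end{theorem}

\begin{theorem}[Incompressible flows with vacuum]\label{thm:ins}
Consider two solutions of \eqref{eq:INS} on $\T^d$ constructed in \cite{DanchinMuchaVacuum}, from nonnegative bounded densities of positive mass and divergence-free $H^1$ velocities. If the initial pairs $(\rho_0,\rho_0u_0)$ differ, then the pairs $(\rho,\rho u)$ differ throughout the common lifespan. For $d=2$ this covers data of any size and all positive times.
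\end{theorem}

\begin{corollary}[Rest states and symmetries]\label{cor:symmetry}
An admissible flow that reaches a stationary state with zero velocity at time $T$ is stationary on $(0,T]$. If its state at time $T$ is invariant under an isometry of $\Omega$, then so is its state at every earlier time.
\end{corollary}

\subsection{Position of the result and structure of the proof}
The velocities are compared in Eulerian variables, where $L$ has constant coefficients. The densities are compared along particle paths. There are four steps.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item \emph{Transported Carleman estimate.} The material derivative is skew-adjoint for the measure $\rho\,dx\,dt$, so no derivative of $\rho$ appears. Its commutator with $L$ costs a logarithm, which \eqref{eq:intro-weight} absorbs.
 \item \emph{Negative regularity.} A strongly damped forward problem absorbs the rough force. The remainder is regular enough for the first estimate.
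 \item \emph{Lagrangian pressure estimate.} The pressure difference splits into an $L^2$ part bounded by $\norm{\sqrt{\rho_1}w}{L^2}$ and an $H^{-1}$ part governed by an Osgood differential inequality.
 \item \emph{Closure.} We linearize the Osgood inequality at the level $e^{-\psi}$. Its coefficient is then of size $\psi$, which is much smaller than $\psi'$ on a short interval.
\end{enumerate}

Several ingredients have precedents. Adapting the convexity of the weight to a non-Lipschitz modulus is the idea of \cite{DelSantoPrizzi}. The comparison of densities in $H^{-1}$, with a dual parabolic problem for the velocity, comes from the forward argument of \cite{Hoff06}. The estimate for the distance between the flows uses the methods of \cite{Yudovich,Loeper,CrippaDeLellis}. The identity for the effective flux along trajectories is the one used in \cite{LionsBook,Desjardins}. The new parts are the estimate of Proposition~\ref{prop:weak}, which is uniform up to vacuum, and its coupling to the Osgood inequality. No forward uniqueness theorem is used.

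Section~\ref{sec:functional} collects the properties of a single flow. Sections~\ref{sec:carleman} and~\ref{sec:negative} prove the two Carleman estimates. Section~\ref{sec:lagrangian} compares two flows, and Section~\ref{sec:closure} proves Theorem~\ref{thm:main}. The consequences are derived in Section~\ref{sec:applications}. The appendix solves the auxiliary linear problem.

\section{Functional setting and velocity decomposition}\label{sec:functional}

We write $(\cdot,\cdot)$ for the $L^2$ pairing and set
\[
 (v,z)_\rho=\int_\Omega\rho\,v\cdot z\,dx,\qquad
 \norm v\rho^2=(v,v)_\rho,\qquad a(v,z)=-(Lv,z),\qquad D_t=\partial_t+u\cdot\nabla .
\]
Thus $a(v,v)\ge\min(\mu,\nu)\norm{\nabla v}{L^2}^2$. By (A1), (A3), and the Poincar\'e inequality on the torus,
\begin{equation}\label{eq:poincare}
 \norm v{L^2}\le C\bigl(\norm v\rho+\norm{\nabla v}{L^2}\bigr).
\end{equation}
Since $d\le3$, we have $H^1\subset L^2\cap L^6$, $L^{4/3}+L^2\subset H^{-1}$, and $H^1\cdot H^2\subset H^1$. Functions in $H^1\cap W^{1,6}$ are bounded and act as multipliers on $H^{\pm1}$.

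On $\T^d$, let $\Pi$ be the mean and $\Lambda=\Delta^{-1}(I-\Pi)$. On $\R^d$, let $\Pi=(I-\Delta)^{-1}$ and $\Lambda=-\Pi$. In both cases
\[
 I=\Lambda\Delta+\Pi .
\]
The operators $R_{jk}=\Lambda\partial_j\partial_k$ are bounded on $L^q$ for $1<q<\infty$, with norm $O(q)$ for $q\ge2$.

\begin{lemma}[Commutators]\label{lem:commutator}
Let $R=R_{jk}$ and $\phi\in H^1\cap W^{1,6}$. With $C$ depending on the norm of $\phi$,
\[
 \norm{[R,\phi]g}{L^{4/3}+L^2}\le C\norm g{H^{-1}}\quad(g\in L^2),
 \qquad
 \norm{\nabla[R,\phi]g}{L^4}\le C\norm g{L^2\cap L^\infty}.
\]
\end{lemma}

\begin{proof}
Let $R^0=\Delta^{-1}\partial_j\partial_k$. The commutator theorem of Calder\'on and Coifman--Meyer states that
\[
 \norm{\nabla[R^0,\phi]g}{L^r}\le C\norm\phi{W^{1,r_1}}\norm g{L^{r_2}},
 \qquad \frac1r=\frac1{r_1}+\frac1{r_2},\quad 1<r,r_1,r_2<\infty;
\]
see \cite{Calderon,CoifmanMeyer}, and \cite{Desjardins} for its periodic use. The choice $(r,r_1,r_2)=(4,6,12)$ gives the second bound for $R^0$. The choice $(2,4,4)$ and duality show that $[R^0,\phi]\nabla$ maps $L^2$ to $L^{4/3}$. Write $g=g_0+\diver g_1$ with $\norm{g_0}{L^2}+\norm{g_1}{L^2}\lesssim\norm g{H^{-1}}$. Since $\phi$ is bounded, the first bound for $R^0$ follows.

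On the torus $R=R^0$. On $\R^d$ we have $R=R^0-R^0\Pi$. The operator $R^0\Pi$ gains two derivatives, so each of the two terms of $[R^0\Pi,\phi]g$ satisfies the required bounds.
\end{proof}

\begin{lemma}[Velocity decomposition]\label{lem:decomposition}
Let $(\rho,u)$ be admissible and let $J=(t_*,T)$. Then
\[
 u\in L^\infty(J;H^1\cap W^{1,6})\cap H^1(J;L^2).
\]
Moreover $u=u^P+u^\flat$, where, for almost every $t\in J$,
\begin{equation}\label{eq:decomposition}
 \norm{\nabla u^P}{L^q}\le Cq\quad(2\le q<\infty),\qquad
 \norm{\diver u^P}{L^\infty}\le C,\qquad
 \norm{u^\flat}{W^{2,6}}\le C\bigl(1+\norm{\dot u}{H^1}\bigr).
\end{equation}
For \eqref{eq:INS} one may take $u^P=0$.
\end{lemma}

\begin{proof}
By (A2), products of $u$ with test functions may be used in the continuity equation. Hence $\partial_t(\rho u)+\diver(\rho u\otimes u)=\rho\dot u$. This field is bounded in $L^2$, and its $L^6$ norm is at most $C\norm{\dot u}{H^1}$.

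For \eqref{eq:CNS}, put $u^P=\nu^{-1}\nabla\Lambda P(\rho)$. Up to a constant, $P(\rho)$ is bounded in $L^2\cap L^\infty$. This proves the estimates for $u^P$ and bounds it in $H^1\cap W^{1,6}$. Since $L\nabla=\nu\nabla\Delta$, the remainder solves
\[
 Lu^\flat=\rho\dot u+\nabla\Pi P(\rho).
\]
For \eqref{eq:INS}, $Lu$ is the solenoidal projection of $\rho\dot u$. In either case, elliptic regularity bounds $u^\flat$ in $L^\infty(J;H^2)$ and gives the last estimate in \eqref{eq:decomposition}. Finally, $\partial_tu=\dot u-u\cdot\nabla u\in L^2(J;L^2)$.
\end{proof}

It follows that $u$ is log-Lipschitz in space, with a constant that is integrable in time, and that $\diver u\in L^2(J;L^\infty)$. Let $X$ be its flow, normalized by $X(T,y)=y$. The theory of \cite{DiPernaLions} gives $\rho\in C(\bar J;L^1_{\rm loc})$ and
\begin{equation}\label{eq:flow}
 \rho(t,X(t,y))=\rho(T,y)e^{-\theta(t,y)},\qquad
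 \theta(t,y)=\int_T^t(\diver u)(s,X(s,y))\,ds .
\end{equation}
The function $\theta$ is bounded, and $e^\theta$ is the Jacobian in the change of variables $x=X(t,y)$. Thus composition with $X(t)$ is bounded on every $L^q$. By approximation,
\begin{equation}\label{eq:chain}
 \partial_t(\Phi\circ X)=(D_t\Phi)\circ X
 \qquad\text{for }\Phi\in H^1(J;L^2)\cap L^2(J;H^1).
\end{equation}

\begin{lemma}[The momentum determines the velocity]\label{lem:momentum}
If two admissible flows of the same system have equal densities and momenta at some $t\in(0,T]$, then their velocities are equal at that time.
\end{lemma}

\begin{proof}
Consider \eqref{eq:CNS}, with $P$ normalized by $P(\bar\rho)=0$ if $\Omega=\R^d$. For almost every time in $J$ and every $\varphi\in H^1$,
\[
 \bigl|a(u_i,\varphi)-(P(\rho_i),\diver\varphi)\bigr|=|(\dot u_i,\varphi)_{\rho_i}|\le C\norm\varphi{\rho_i}.
\]
The velocity is weakly continuous in $H^1$, and the density is continuous in $L^1_{\rm loc}$. Hence the outer inequality holds at every time in $\bar J$. At the given time, subtract and take $\varphi=w=u_1-u_2$. We obtain $a(w,w)\le C\norm w{\rho_1}=0$, and \eqref{eq:poincare} gives $w=0$. For \eqref{eq:INS}, use solenoidal $\varphi$ and omit the pressure.
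\end{proof}

\section{The transported Carleman estimate}\label{sec:carleman}

This section and the next are linear. In the \emph{incompressible case}, all unknowns and test fields are divergence free, and equations hold modulo gradients.

\begin{definition}[Background]\label{def:background}
Let $I$ be an interval with left endpoint $t_0$ and $|I|\le1/2$. A pair $(\rho,u)$ on $I\times\Omega$ is a background with constant $M$ if, for some $b\ge0$ with $\norm b{L^2(I)}\le M$:
\begin{enumerate}[label=\textup{(B\arabic*)}]
 \item $0\le\rho\le M$, $|u|\le M$, $\partial_t\rho+\diver(\rho u)=0$, and \eqref{eq:poincare} holds with constant $M$;
 \item $\nabla u=B_0+B_1$, where $\norm{B_0(t)}{L^q}\le Mq$ for $q\ge2$ and $\norm{B_1(t)}{L^\infty}+\norm{\diver u(t)}{L^\infty}\le b(t)$;
 \item in the incompressible case, $\diver u=0$, $B_0=0$, and $\norm{\nabla^2u(t)}{L^6}\le b(t)$.
\end{enumerate}
\end{definition}

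Constants in these two sections depend only on $M,\mu,\nu,\Omega$. In particular they are independent of $\inf\rho$. Put
\[
 \cX=H^1(I;L^2)\cap L^2(I;H^1),\qquad \cY=H^1(I;L^2)\cap L^2(I;H^2).
\]
For $v,z\in\cX$, the product $v\cdot z$ belongs to $W^{1,1}(I\times\Omega)$ and may be used in the continuity equation. Therefore
\begin{equation}\label{eq:leibniz}
 \frac d{dt}(v,z)_\rho=(D_tv,z)_\rho+(v,D_tz)_\rho .
\end{equation}

The weight depends on a constant $K\ge1$ and a large parameter $\tau$. Set $\ell=\log\tau$ and
\begin{equation}\label{eq:weight}
 \lambda(t)=\tau^{1+K(t-t_0)},\qquad
 p(t)=\lambda(t)\Bigl(1+K\int_{t_0}^tb\Bigr),\qquad
 \psi(t)=\int_{t_0}^tp .
\end{equation}
We always assume that
\begin{equation}\label{eq:short}
 K|I|\le1,\qquad KM|I|^{1/2}\le1 .
\end{equation}
Then $p$ is increasing, and on $I$
\begin{equation}\label{eq:weight-bounds}
\begin{gathered}
 \tau\le\lambda\le\tau^2,\qquad \lambda\le p\le2\lambda,\qquad 0\le\psi\le|I|\,p\le\tau^2,\\
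 \lambda'=K\ell\lambda,\qquad p'\ge K(\ell+b)\lambda .
\end{gathered}
\end{equation}

\begin{proposition}[Carleman estimate for strong solutions]\label{prop:strong}
There are $K$ and $\tau_0$ with the following property. Let $(\rho,u)$ be a background with $\inf\rho>0$, assume \eqref{eq:short}, and let $\tau\ge\tau_0$. Suppose that $v\in\cY$ vanishes at both ends of $I$ and
\[
 \rho(D_t-p)v-Lv=\rho g,\qquad g\in L^2(I\times\Omega).
\]
Then
\begin{equation}\label{eq:strong}
 \ell\int_I\norm v\rho^2\,dt\le4\int_I\lambda^{-1}\norm g\rho^2\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Put $S=g-D_tv$, so that
\begin{equation}\label{eq:S}
 \rho(S+pv)=-Lv+\nabla\pi .
\end{equation}
Here $\nabla\pi\in L^2$ in the incompressible case, and $\pi=0$ otherwise. Testing with $v$ gives $a(v,v)=(S+pv,v)_\rho$. Also, $-Lv$ equals $\rho(S+pv)$ or its solenoidal projection. With \eqref{eq:poincare}, these facts yield
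\begin{equation}\label{eq:elliptic}
 \norm v{H^1}^2\lesssim\norm S\rho\norm v\rho+\lambda\norm v\rho^2,\qquad
 \norm v{H^2}\lesssim\norm S\rho+\lambda\norm v\rho .
\end{equation}

We expand the square of $g=D_tv+S$. In the cross term we use \eqref{eq:S}, \eqref{eq:leibniz}, and the identity $-2(\partial_tv,Lv)=\frac d{dt}a(v,v)$. This gives
\begin{equation}\label{eq:square}
 \int_I\norm g\rho^2=\int_I\Bigl(\norm{D_tv}\rho^2+\norm S\rho^2+p'\norm v\rho^2+Q\Bigr),
 \qquad Q=2a(u\cdot\nabla v,v)+2(D_tv,\nabla\pi).
\end{equation}

An integration by parts bounds the first term of $Q$ by $C\int|\nabla u||\nabla v|^2$. To treat $B_0$, take $q=10\ell$ and $N=eMq$. For large $\tau$,
\[
 \norm{B_0\mathbf 1_{\{|B_0|>N\}}}{L^2}\le N^{1-q/2}(Mq)^{q/2}=N\tau^{-5}\le\tau^{-4}.
\]
Consequently
\begin{equation}\label{eq:log-commutator}
 \int_\Omega|\nabla u||\nabla v|^2
 \le(N+b)\norm{\nabla v}{L^2}^2+\tau^{-4}\norm{\nabla v}{L^4}^2
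 \lesssim(\ell+b)\norm v{H^1}^2+\tau^{-4}\norm v{H^2}^2 .
\end{equation}

The second term of $Q$ occurs only in the incompressible case. There the field $D_tv-v\cdot\nabla u$ is divergence free. Using this and then \eqref{eq:S}, we find
\[
 (D_tv,\nabla\pi)=(v\cdot\nabla u,\nabla\pi)=(v\cdot\nabla u,S+pv)_\rho-a(v\cdot\nabla u,v).
\]
By (B2) and (B3), $\norm{v\cdot\nabla u}\rho\lesssim b\norm v\rho$ and $\norm{v\cdot\nabla u}{H^1}\lesssim b\norm v{H^1}$.

We combine these bounds with \eqref{eq:elliptic} and $\lambda\le\tau^2$. For large $\tau$, and with $C_1$ independent of $K$,
\begin{align*}
 |Q|&\le C_1(\ell+b)\bigl(\norm S\rho\norm v\rho+\lambda\norm v\rho^2\bigr)+\tfrac14\norm S\rho^2\\
 &\le\tfrac12\norm S\rho^2+C_1(\ell+b)\lambda\norm v\rho^2+2C_1^2(\ell^2+b^2)\norm v\rho^2 .
\end{align*}
Fix $K=C_1+2$. Then \eqref{eq:square} and \eqref{eq:weight-bounds} imply
\[
 \int_I\norm g\rho^2\ge\int_I\Bigl(\norm{D_tv}\rho^2+2\ell\lambda\norm v\rho^2-2C_1^2(\ell^2+b^2)\norm v\rho^2\Bigr).
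\]
By \eqref{eq:leibniz},
\[
 2C_1^2\int_Ib^2\norm v\rho^2\le4C_1^2M^2\int_I\norm v\rho\norm{D_tv}\rho
 \le\int_I\norm{D_tv}\rho^2+C\int_I\norm v\rho^2 .
\]
Since $\lambda\ge\tau$, we conclude for large $\tau$ that
\[
 \ell\int_I\lambda\norm v\rho^2\le\int_I\norm g\rho^2 .
\]
Finally, apply this inequality to $\lambda^{-1/2}v$, for which $g$ is replaced by $\lambda^{-1/2}(g-\frac12K\ell v)$. The additional term is absorbed once $K^2\ell\le\tau$, and \eqref{eq:strong} follows.
\end{proof}

\begin{remark}
The solenoidal field $D_tv-v\cdot\nabla u$ is the Eulerian form of the time derivative of the Piola pullback of $v$. That pullback is a classical tool for moving domains \cite{InoueWakimoto}. The correction $v\cdot\nabla u$ is pointwise, so it is controlled in the weighted norm even when $\rho$ degenerates. A correction by the Leray projector would not have this property.
\end{remark}

\section{The Carleman estimate at negative regularity}\label{sec:negative}

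We now allow vacuum and lower the regularity of the force by two derivatives. The constant $K$ is that of Proposition~\ref{prop:strong}.

\begin{proposition}[Carleman estimate for rough forces]\label{prop:weak}
Let $(\rho,u)$ be a background on $I=(t_0,t_0+5h)$, and assume \eqref{eq:short}. Let $w\in\cX$ vanish at $t_0$ and on $(t_0+4h,t_0+5h)$, and suppose that
\[
 \rho D_tw-Lw=f_1+f_2,\qquad f_1\in L^2(I;H^{-1}),\quad f_2\in L^2(I;H^{-2}).
\]
Then, for $\tau\ge\max(\tau_0,1/h)$,
\begin{equation}\label{eq:weak}
 \norm{e^\psi\sqrt\rho\,w}{L^2(I\times\Omega)}
 \le\frac C{\sqrt{\log\tau}}
 \Bigl(\norm{e^\psi f_1}{L^2(I;H^{-1})}+\norm{\lambda^{1/2}e^\psi f_2}{L^2(I;H^{-2})}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $\inf\rho>0$. Let $\mathcal F$ be the sum in parentheses and put $v=e^\psi w$. Lemma~\ref{lem:linear} provides $y\in\cY$ with
\[
 \rho(D_t+\lambda)y-Ly=\rho(\lambda+p)v,\qquad y(t_0)=0 .
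\]
Set $z=v-y\in\cX$. Then $z(t_0)=0$, and
\begin{align}
 \rho(D_t+\lambda)z-Lz&=e^\psi(f_1+f_2),\label{eq:z}\\
 \rho(D_t-p)y-Ly&=\rho(\lambda+p)z .\label{eq:y}
\end{align}

We estimate $A:=(\int_I\lambda\norm z\rho^2)^{1/2}$ by duality. Let $\varphi\in\cY$ solve
\[
 \rho(-D_t+\lambda)\varphi-L\varphi=\rho\lambda z,\qquad \varphi(t_0+5h)=0 .
\]
Testing with $\varphi$ and using \eqref{eq:leibniz} gives
\[
 \int_I\bigl(\lambda\norm\varphi\rho^2+a(\varphi,\varphi)\bigr)\le\int_I\lambda(z,\varphi)_\rho .
\]
Hence $\int_I\lambda\norm\varphi\rho^2\le A^2$ and $\norm\varphi{L^2(I;H^1)}\lesssim A$. The function $\tilde\varphi=\lambda^{-1/2}\varphi$ solves
\[
 -\rho D_t\tilde\varphi-L\tilde\varphi=\rho\Bigl(\lambda^{1/2}(z-\varphi)+\tfrac12K\ell\lambda^{-1/2}\varphi\Bigr).
\]
Since $K\ell\le\lambda$, the uniform estimate in Lemma~\ref{lem:linear} yields $\norm{\lambda^{-1/2}\varphi}{L^2(I;H^2)}\lesssim A$. We now test \eqref{eq:z} with $\varphi$ and use \eqref{eq:leibniz}:
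\[
 A^2=\int_I\bigl\langle e^\psi(f_1+f_2),\varphi\bigr\rangle\lesssim\mathcal FA .
\]
Thus $A\lesssim\mathcal F$.

Let $\zeta(t)$ equal $1$ up to $t_0+4h$ and decrease linearly to $0$ at $t_0+5h$. Where $\zeta'\ne0$ we have $v=0$, and hence $y=-z$. By \eqref{eq:y}, Proposition~\ref{prop:strong} applies to $\zeta y$ with
\[
 g=\bigl(\zeta(\lambda+p)-\zeta'\bigr)z,\qquad |g|\le4\lambda|z| .
\]
It gives $\ell\int_I\norm{\zeta y}\rho^2\lesssim A^2$. Since $v=\zeta y+\zeta z$ and $\int_I\norm z\rho^2\le A^2/\tau$, we obtain \eqref{eq:weak}.

In the general case, let $\sigma$ solve $\partial_t\sigma+\diver(\sigma u)=0$ with $\sigma(t_0)=1$. It is bounded above and away from zero because $\diver u\in L^1(I;L^\infty)$. For small $\kappa>0$, the pair $(\rho+\kappa\sigma,u)$ is a background with constant $M+1$, and we take $K$ and $\tau_0$ to correspond to that constant. Apply the estimate just proved to this background, with $f_1$ replaced by $f_1+\kappa\sigma D_tw$. Since $D_tw\in L^2(I\times\Omega)$, we may let $\kappa\to0$.
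\end{proof}

\section{Lagrangian formulation and difference bounds}\label{sec:lagrangian}

Let $(\rho_i,u_i)$, $i=1,2$, be admissible flows of the same system, and fix $J=(t_*,T)$. From now on, constants may depend on the system, on $J$, and on the bounds in Definition~\ref{def:admissible}. We write $\delta f=f_1-f_2$ for quantities attached to the two flows, and we put
\[
 w=\delta u,\qquad b(t)=C\bigl(1+\norm{\dot u_1(t)}{H^1}+\norm{\dot u_2(t)}{H^1}\bigr)\in L^2(J).
\]
For a large $C\ge1$, Lemma~\ref{lem:decomposition} shows that $(\rho_1,u_1)$ is a background on each short subinterval of $J$, with this $b$ and a fixed $M$. We subtract a constant from $P$ so that $P(0)=0$. We also modify $P$ outside the range of the densities so that it is globally Lipschitz.

Let $X_i$ and $\theta_i$ be as in \eqref{eq:flow}, with the flows lifted to $\R^d$ in the periodic case. On labels we use the measure $dm=\rho_1(T,y)\,dy$. Its image under $X_1(t)$ is $\rho_1(t)\,dx$. Its image under $X_2(t)$ has a bounded density $\tilde\rho(t)$, and
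\begin{equation}\label{eq:rho-tilde}
 \norm{\tilde\rho(t)-\rho_2(t)}{L^2}\lesssim\varepsilon,
\end{equation}
where $\varepsilon$ is defined in \eqref{eq:epsilon}. Set
\[
 W(t)=\norm{\delta X(t)}{L^2(m)},\qquad \cZ=L^{4/3}(m)+L^2(m).
\]

\begin{lemma}[Displacement estimates]\label{lem:displacement}
For Sobolev functions $g$,
\begin{equation}\label{eq:displacement}
\begin{aligned}
 \norm{g\circ X_1-g\circ X_2}{L^1(m)}&\lesssim W\norm{\nabla g}{L^2},\\
 \norm{g\circ X_1-g\circ X_2}{L^{4/3}(m)}&\lesssim W\norm{\nabla g}{L^4}.
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:density}
 \norm{\delta\rho}{H^{-1}}+\norm{\delta\rho\,u_2}{H^{-1}}\lesssim W+\varepsilon,
\end{equation}
and, for almost every $t\in J$ and every $N\ge0$,
\begin{equation}\label{eq:W}
 |W'|\lesssim\norm w{\rho_1}+(b+N)W+(1+N)e^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cM$ be the Hardy--Littlewood maximal operator. Outside a null set,
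\[
 |g(x)-g(x')|\lesssim|x-x'|\bigl(\cM|\nabla g|(x)+\cM|\nabla g|(x')\bigr).
\]
Both images of $m$ have bounded densities, and $\cM$ is bounded on $L^q$ uniformly for $q\ge2$. H\"older's inequality therefore gives \eqref{eq:displacement}. Since
\[
 \int(\rho_1-\tilde\rho)g\,dx=\int(g\circ X_1-g\circ X_2)\,dm,
\]
estimate \eqref{eq:density} follows from \eqref{eq:rho-tilde} and the multiplier property of $u_2$.

Next, $\partial_t\delta X=w\circ X_1+(u_2\circ X_1-u_2\circ X_2)$. The first term has norm $\norm w{\rho_1}$ in $L^2(m)$, and $u_2^\flat$ contributes at most $CbW$. Since $\delta X$ is bounded, the maximal inequality and \eqref{eq:decomposition} give
\[
 \norm{u_2^P\circ X_1-u_2^P\circ X_2}{L^2(m)}\lesssim q\,W^{1-2/q},\qquad q\ge2 .
\]
Take $q=2+2N$. If $W\ge e^{-1-N}$, then $W^{1-2/q}\le eW$. Otherwise $W^{1-2/q}\le e^{-N}$. This proves \eqref{eq:W}.
\end{proof}

The next proposition handles the nonlinear pressure. Its bounds involve $w$ only through the weighted $L^2$ norm.

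\begin{proposition}[Splitting of the force]\label{prop:force}
There is an absolutely continuous function $Y$ on $\bar J$, with $W+\varepsilon\le Y\le C$ and $Y(T)\lesssim\varepsilon$, such that for almost every $t$ and every $N\ge0$
\begin{equation}\label{eq:Y}
 |Y'|\le C_2\Bigl(\norm w{\rho_1}+(b+N)Y+(1+N)e^{-N}\Bigr).
\end{equation}
Furthermore, $\rho_1(\partial_t+u_1\cdot\nabla)w-Lw=f_1+f_2$, where
\begin{equation}\label{eq:force}
 \norm{f_1}{H^{-1}}\lesssim\norm w{\rho_1},\qquad \norm{f_2}{H^{-2}}\lesssim bY .
\end{equation}
\end{proposition}

\begin{proof}
The last two terms of \eqref{eq:difference} satisfy
\begin{equation}\label{eq:easy-force}
\begin{aligned}
 \norm{\rho_1w\cdot\nabla u_2}{L^{4/3}}&\lesssim\norm w{\rho_1}\norm{\nabla u_2}{L^4}\lesssim\norm w{\rho_1},\\
 \norm{\delta\rho\,\dot u_2}{H^{-2}}&\lesssim\norm{\delta\rho}{H^{-1}}\norm{\dot u_2}{H^1}\lesssim b(W+\varepsilon).
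\end{aligned}
\end{equation}
For \eqref{eq:INS} there is no other force modulo gradients, and we take $Y=W+\varepsilon$. The rest of the proof concerns \eqref{eq:CNS}.

\emph{The flux identity.} For either flow, define
\[
 F=\nu\diver u-P(\rho),\qquad \Phi=\Lambda\diver(\rho u),\qquad G=\sum_{j,k}[R_{jk},u^j](\rho u^k).
\]
The momentum equation gives $\Delta F=\diver(\rho\dot u)$. Hence
\[
 F-\Pi F=\Lambda\diver(\rho\dot u)=\partial_t\Phi+\sum_{j,k}R_{jk}(\rho u^ju^k)=D_t\Phi+G .
\]
In particular $\Phi\in H^1(J;L^2)\cap L^2(J;H^1)$. By \eqref{eq:flow} and \eqref{eq:chain}, the function $\Theta=\nu\theta-\Phi\circ X$ is absolutely continuous with values in $L^2$, and
\begin{equation}\label{eq:Theta}
 \partial_t\Theta=\bigl(G+\Pi F+P(\rho)\bigr)\circ X .
\end{equation}
Since $\rho u$ is bounded in $L^2\cap L^\infty$, Lemmas~\ref{lem:commutator} and~\ref{lem:decomposition} give
\begin{equation}\label{eq:gradients}
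 \norm{\nabla\Phi}{L^4}+\norm{\nabla G}{L^4}+\norm{\nabla\Pi F}{L^4}\le C .
\end{equation}
We set
\[
 Y=W+\norm{\delta\Theta}\cZ+\varepsilon .
\]
This function is bounded. Also $Y(T)\lesssim\varepsilon$, because $W(T)=0$ and $\delta\Theta(T)=-\delta\Phi(T)$.

\emph{The Jacobians.} Since $\delta(\rho u)=\rho_1w+\delta\rho\,u_2$, we have $\nu\,\delta\theta=\xi+\eta$, where
\begin{align*}
 \xi&=\bigl(\Lambda\diver(\rho_1w)\bigr)\circ X_1,\\
 \eta&=\delta\Theta+\bigl(\Lambda\diver(\delta\rho\,u_2)\bigr)\circ X_1+\Phi_2\circ X_1-\Phi_2\circ X_2 .
\end{align*}
The operator $\Lambda\diver$ maps $H^{-1}$ to $L^2$. Thus Lemma~\ref{lem:displacement} and \eqref{eq:gradients} yield
\begin{equation}\label{eq:xi-eta}
 \norm\xi{L^2(m)}\lesssim\norm w{\rho_1},\qquad \norm\eta\cZ\lesssim Y .
\end{equation}

\emph{The pressures.} Let $k(s)=P(s)/s$ for $s>0$. Both $k$ and $sk'(s)$ are bounded. Hence the functions $k_i=k(\rho_1(T)e^{-\theta_i})$, defined $m$-almost everywhere, are bounded and satisfy $k_1-k_2=c\,(\xi+\eta)$ for a bounded measurable $c$. For a test function $g$,
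\begin{align*}
 \int\bigl(P(\rho_1)-P(\rho_2)\bigr)g\,dx
 ={}&\int c\,\xi\,g\circ X_1\,dm+\int c\,\eta\,g\circ X_1\,dm\\
 &+\int k_2\,(g\circ X_1-g\circ X_2)\,dm+\int\bigl(P(\tilde\rho)-P(\rho_2)\bigr)g\,dx .
\end{align*}
The first term is at most $C\norm w{\rho_1}\norm g{L^2}$. By \eqref{eq:xi-eta}, \eqref{eq:displacement}, and \eqref{eq:rho-tilde}, each of the others is at most $CY\norm g{H^1}$. Therefore
\begin{equation}\label{eq:pressure}
 P(\rho_1)-P(\rho_2)=P^\flat+P^\sharp,\qquad
 \norm{P^\flat}{L^2}\lesssim\norm w{\rho_1},\qquad \norm{P^\sharp}{H^{-1}}\lesssim Y .
\end{equation}
Together with \eqref{eq:easy-force}, this proves \eqref{eq:force} for
\[
 f_1=-\nabla P^\flat-\rho_1w\cdot\nabla u_2,\qquad f_2=-\nabla P^\sharp-\delta\rho\,\dot u_2 .
\]

\emph{The evolution of $\delta\Theta$.} Put $H=G_2+\Pi F_2$. Subtracting \eqref{eq:Theta} for the two flows gives
\[
 \partial_t\delta\Theta=(\delta G+\Pi\delta F)\circ X_1+(H\circ X_1-H\circ X_2)
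 +\bigl(P(\rho_1)\circ X_1-P(\rho_2)\circ X_2\bigr).
\]
We claim that each term is bounded in $\cZ$ by $C(\norm w{\rho_1}+Y)$. For the terms containing $H$, use \eqref{eq:displacement} and \eqref{eq:gradients}. By \eqref{eq:flow}, the last difference is pointwise at most $C(|\delta\theta|+|\delta\rho(T)|)$, so \eqref{eq:xi-eta} applies.

The term $\Pi\diver w$ vanishes on the torus. On $\R^d$ its $L^2$ norm is at most $\norm w{L^2}\lesssim\norm w{\rho_1}$, by (A3). The pressure part of $\Pi\delta F$ is controlled in $L^2$ by \eqref{eq:pressure}.

Finally, with summation over $j$ and $k$,
\[
 \delta G=R_{jk}(\rho_1w^ju_1^k)-w^jR_{jk}(\rho_1u_1^k)+[R_{jk},u_2^j]\bigl(\rho_1w^k+\delta\rho\,u_2^k\bigr).
\]
The first term is bounded in $L^2$ by $C\norm w{\rho_1}$. The second has the same bound in $L^{4/3}(\rho_1\,dx)$, because $R_{jk}(\rho_1u_1^k)$ is bounded in $L^4$. The third is handled by Lemma~\ref{lem:commutator} and \eqref{eq:density}. This proves the claim, and \eqref{eq:Y} follows on adding \eqref{eq:W}.
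\end{proof}

\section{Backward difference estimates and stability}\label{sec:closure}

\subsection{One backward step}
Define $\omega(0)=0$, $\omega(s)=\exp(-|\log s|^{1/3})$ for $0<s<1$, and $\omega(s)=1$ for $s\ge1$.

\begin{proposition}[Propagation of smallness]\label{prop:step}
There is $h_0>0$ with the following property. Let $0<h\le h_0$ and $t_*+3h\le T'\le T$, and put $\varepsilon'=Y(T')+\norm{w(T')}{L^2}$. Then
\begin{equation}\label{eq:step}
 \Bigl(\int_{T'-h}^{T'}\norm w{\rho_1}^2\,dt\Bigr)^{1/2}+\sup_{[T'-h,T']}Y\le C_h\,\omega(\varepsilon').
\end{equation}
\end{proposition}

\begin{proof}
Let $t_0=T'-3h$ and $I=(t_0,T'+2h)$. Choose $h_0$ so that $|I|\le1/2$, condition \eqref{eq:short} holds, and $C_2|I|\le1/2$. Define $(\rho,u)=(\rho_1,u_1)$ for $t\le T'$ and $(\rho,u)=(\rho_1(T'),0)$ for $t>T'$. This is a background on $I$, with $b$ extended by zero. With the weight \eqref{eq:weight}, set
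\[
 \cN=\Bigl(\int_{t_0}^{T'}e^{2\psi}\norm w\rho^2\,dt\Bigr)^{1/2},\qquad
 \cR=\tau^2e^{\psi(T'-2h)}+\tau e^{\tau^2}\varepsilon' .
\]
Constants below may depend on $h$, but not on $\tau$.

We first estimate $Y$. Use \eqref{eq:Y} with $N=\psi(t)$. By \eqref{eq:weight-bounds}, $C_2\psi\le\psi'/2$. Hence, for $t_0\le t\le s\le T'$,
\[
 \exp\Bigl(C_2\int_t^s(b+\psi)\Bigr)\lesssim e^{(\psi(s)-\psi(t))/2}.
\]
Gronwall's inequality, run backward from $T'$, gives
\[
 e^{\psi(t)}Y(t)\lesssim e^{\psi(T')}\varepsilon'
 +\int_t^{T'}e^{-(\psi(s)-\psi(t))/2}\Bigl(e^{\psi(s)}\norm{w(s)}\rho+1+\psi(s)\Bigr)\,ds .
\]
Since $\psi(s)-\psi(t)\ge\lambda(t)(s-t)$, the kernel has $L^2$ norm at most $\lambda(t)^{-1/2}$ in $s$. Using also $\psi\le\tau^2$ and $\lambda\le\tau^2$, we obtain
\begin{equation}\label{eq:memory}
 \sup_{[t_0,T']}\lambda^{1/2}e^\psi Y\lesssim\cN+\cR .
\end{equation}
As $b\in L^2$, it follows from \eqref{eq:force} that
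\begin{equation}\label{eq:weighted-force}
 \norm{e^\psi f_1}{L^2(t_0,T';H^{-1})}+\norm{\lambda^{1/2}e^\psi f_2}{L^2(t_0,T';H^{-2})}\lesssim\cN+\cR .
\end{equation}

Redefine $w(t)=w(T')$ for $t>T'$. Let $\chi(t)$ be a smooth cutoff supported in $(t_0,T'+h)$ and equal to $1$ on $[T'-2h,T']$. Then $\chi w\in\cX$, and
\[
 \rho D_t(\chi w)-L(\chi w)=
 \begin{cases}
 (\chi f_1+\chi'\rho w)+\chi f_2,& t<T',\\
 \chi'\rho\,w(T')-\chi Lw(T'),& t>T'.
 \end{cases}
\]
In the first line, $\chi'\rho w$ is bounded in $L^2$ and vanishes for $t>T'-2h$. The second line is bounded in $H^{-2}$ by $C\varepsilon'$. Each therefore contributes at most $C\cR$ to the right-hand side of \eqref{eq:weak}. Proposition~\ref{prop:weak} and \eqref{eq:weighted-force} give
\[
 \cN\le\norm{e^\psi\sqrt\rho\,\chi w}{L^2(I\times\Omega)}+C\cR
 \le\frac C{\sqrt{\log\tau}}\,\cN+C\cR .
\]
The quantity $\cN$ is finite, so $\cN\lesssim\cR$ for all sufficiently large $\tau$.

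On $[T'-h,T']$ we have $\psi\ge\psi(T'-2h)+h\tau$. In view of \eqref{eq:memory}, the left-hand side of \eqref{eq:step} is thus at most
\[
 C\bigl(\tau^2e^{-h\tau}+\tau e^{\tau^2}\varepsilon'\bigr).
\]
If $\varepsilon'=0$, let $\tau\to\infty$. If $\varepsilon'$ is small and positive, take $\tau^2=\frac12|\log\varepsilon'|$. For the remaining values of $\varepsilon'$, \eqref{eq:step} holds because its left-hand side is bounded.
\end{proof}

\subsection{Uniqueness and conditional stability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the final densities and momenta agree. By Lemma~\ref{lem:momentum}, the final velocities agree as well. Let $T_0$ be the infimum of the times $t\in(0,T]$ such that the flows coincide on $[t,T]$, and assume that $T_0>0$. By continuity, they coincide at $T_0$.

Apply Section~\ref{sec:lagrangian} with final time $T_0$ and with $t_*=T_0/2$. Then $\varepsilon=0$ and $Y(T_0)=0$. Proposition~\ref{prop:step} shows that $Y=0$ and $\sqrt{\rho_1}\,w=0$ on $[T_0-h,T_0]$ for some $h>0$. By \eqref{eq:density}, the densities agree there, and hence so do the momenta. Lemma~\ref{lem:momentum} gives equality of the velocities. This contradicts the definition of $T_0$, so $T_0=0$.

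For the stability estimate, the densities are bounded below, so $\norm w{\rho_1}\simeq\norm w{L^2}$. Fix $h\le\min\{h_0,(t_1-t_*)/3\}$. We define times $s_0=T>s_1>\cdots$ and set $\varepsilon_j=Y(s_j)+\norm{w(s_j)}{L^2}$, so that $\varepsilon_0\lesssim\varepsilon$. As long as $s_j>t_1$, Proposition~\ref{prop:step} applies with $T'=s_j$. By the mean value inequality we can choose $s_{j+1}\in[s_j-h,s_j-h/2]$ with
\[
 \varepsilon_{j+1}\le C\omega(\varepsilon_j).
\]
After at most $2T/h+1$ steps, the intervals $[s_j-h,s_j]$ cover $[t_1,T]$. Induction gives $\varepsilon_j\le C_j\exp(-|\log\varepsilon|^{4^{-j}})$. Hence, for some $\gamma>0$,
\[
 \norm w{L^2(t_1,T;L^2)}+\sup_{[t_1,T]}Y\le C\exp\bigl(-|\log\varepsilon|^\gamma\bigr).
\]
The density estimate in \eqref{eq:stability} now follows from \eqref{eq:density}. For the velocity, use
\[
 \norm w{L^\infty(t_1,T;L^2)}^2\lesssim\norm w{L^2(t_1,T;L^2)}\norm w{H^1(t_1,T;L^2)}
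\]
together with Lemma~\ref{lem:decomposition}, and decrease $\gamma$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Discontinuous compressible flows}
The solutions of \cite{Hoff95} have densities bounded above and away from zero. With $\varsigma(t)=\min(1,t)$, the estimates of that paper give
\[
 \sup_{t>0}\int_{\R^d}\Bigl(|\rho-\bar\rho|^2+|u|^2+\varsigma|\nabla u|^2+\varsigma^d|\dot u|^2\Bigr)\,dx
 +\int_0^\infty\!\!\int_{\R^d}\varsigma^d|\nabla\dot u|^2\,dx\,dt<\infty .
\]
They are therefore admissible for every $T$. If two of them agree at some positive time, then by Theorem~\ref{thm:main} they agree at all earlier positive times. The density and momentum attain their initial values in distributions, so the initial data agree. This proves Theorem~\ref{thm:hoff}.

\subsection{Incompressible flows with vacuum}
On compact subintervals of their lifespan, the solutions of \cite{DanchinMuchaVacuum} have bounded density and satisfy
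\[
 u\in L^\infty_tH^1\cap L^2_tH^2,\qquad
 \sqrt{t\rho}\,\partial_tu\in L^\infty_tL^2,\qquad
 \sqrt t\,\nabla\partial_tu\in L^2_tL^2 .
\]
The Stokes estimate and interpolation give
\[
 \norm{\nabla^2u}{L^2}\lesssim\norm{\partial_tu}\rho+\norm u{L^6}\norm{\nabla u}{L^3}
 \lesssim\norm{\partial_tu}\rho+\norm u{H^1}^{3/2}\norm u{H^2}^{1/2}.
\]
Thus $u\in L^\infty_tH^2$ away from $t=0$, and so $u\cdot\nabla u\in L^\infty_tH^1$ there. By \eqref{eq:poincare}, also $\partial_tu\in L^2_tH^1$ away from $t=0$. Hence (A2) holds, and Theorem~\ref{thm:ins} follows as in the preceding subsection.

\subsection{Rest states and symmetries}
If $(\rho(T),0)$ is a stationary state, it defines an admissible flow, and we compare the given flow with it. If $\iota(x)=Ox+x_0$ is an isometry of $\Omega$, then $(\rho\circ\iota,O^\top u\circ\iota)$ is an admissible flow of the same system, and we compare it with $(\rho,u)$. In each case the final states agree by hypothesis. Theorem~\ref{thm:main} then gives Corollary~\ref{cor:symmetry}.

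\section{Limitations and open directions}
Both solutions are assumed to satisfy (A2). We make no claim about general finite-energy weak solutions, whose density may be unbounded and whose velocity may have no classical flow. We also do not know whether \eqref{eq:stability} can be improved to a H\"older estimate in the compressible case.

The lower bound for the density on $\R^d$ is used in \eqref{eq:poincare} and for the low-frequency term $\Pi\diver w$, so far-field vacuum is not covered. For compressible flow with no-slip walls, the flux identity \eqref{eq:Theta} acquires boundary terms that we have not estimated. Discontinuous viscosities would remove the $H^2$ regularity on which Section~\ref{sec:negative} relies. Heat-conducting flows would require an estimate for the difference of the viscous heating terms.

\appendix
\section{Solvability of the auxiliary linear problem}

\begin{lemma}[Strong solutions]\label{lem:linear}
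Let $(\rho,u)$ be a background on $I$ with $\inf\rho>0$. Let $c\in L^\infty(I)$ and $g\in L^2(I\times\Omega)$. Then there is a unique $y\in\cY$ such that
\[
 \rho(D_t+c)y-Ly=\rho g,\qquad y(t_0)=0 .
\]
If $c=0$, then
\[
 \norm y{L^2(I;H^2)}\le C\norm{\sqrt\rho\,g}{L^2(I\times\Omega)},
\]
with $C$ depending only on $M,\mu,\nu,\Omega$. The same statements hold with $-D_t$ in place of $D_t$ and with zero data at the right endpoint.
\end{lemma}

\begin{proof}
For $0\le s\le1$, put $\rho_s=1-s+s\rho$ and consider
\[
 \rho_s(\partial_ty+s\,u\cdot\nabla y+s\,cy)-Ly=\rho_sg,\qquad y(t_0)=0 .
\]
At $s=0$ this problem is solved in $\cY$ by the Fourier transform. For any solution in $\cY$, testing with $\partial_ty$ gives
\begin{equation}\label{eq:linear-energy}
 \norm{\partial_ty}{\rho_s}^2+\frac d{dt}a(y,y)
 \le C\bigl(\norm g{\rho_s}^2+a(y,y)+c^2\norm y{\rho_s}^2\bigr).
\end{equation}
Combine this with $\frac d{dt}\norm y{L^2}^2\le2\norm y{L^2}\norm{\partial_ty}{L^2}$. Gronwall's inequality and the equation then bound $y$ in $\cY$, uniformly in $s$, with a constant that depends on $\inf\rho$ and $c$. The method of continuity gives existence and uniqueness at $s=1$.

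Now let $s=1$ and $c=0$. Then \eqref{eq:linear-energy} alone bounds $\int_I\norm{\partial_ty}\rho^2+\sup_Ia(y,y)$ by $C\int_I\norm g\rho^2$, independently of $\inf\rho$. Testing with $y$ and using \eqref{eq:leibniz} gives the same bound for $\sup_I\norm y\rho^2$. Finally, $Ly$ equals $\rho(D_ty-g)$ or its solenoidal projection, so the $H^2$ estimate follows from ellipticity and \eqref{eq:poincare}. The backward problem reduces to the forward one, because $(\rho(-t),-u(-t))$ is again a background.
\end{proof}

\end{document}
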